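# Sharp $L^p$ bounds for strongly singular convolution operators on the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the sharp $L^2$ theorems of Laghi–Lyall and Choi to $L^p$. For a nondegenerate phase we determine the exact range for all $1<p<\infty$. For a degenerate phase we determine it, endpoint included, outside an interval around $p=2$ of length $O(1/n)$. Near $p=2$ we find a new necessary condition, whose sharpness is tied to the Kakeya problem.

## 1. Results

Let $d=2n+1$ and $a\ne0$. The Heisenberg group $\mathbb H^n_a$ is $\mathbb R^d$, with points $x=(x',x_d)$ and product
$$xy=(x'+y',\ x_d+y_d-2a\,x'\cdot Jy'),$$
where $J$ is the standard symplectic matrix. Put $\rho(x)=(|x'|^4+x_d^2)^{1/4}$. For $\alpha,\beta>0$ let
$$Tf(x)=K*f(x)=\int K(xy^{-1})f(y)\,dy,\qquad K=\rho^{-d-1-\alpha}e^{i\rho^{-\beta}}\chi(\rho).$$
Here $\chi\in C_c^\infty$ equals $1$ near $0$, and $T$ is defined on $C_c^\infty$ as the limit of smooth truncations. Set
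$$C_\beta=\tfrac{\beta+2}{2}\Big(2\beta+5+\sqrt{(2\beta+5)^2-9}\Big),\qquad 
k=\begin{cases}0,&a^2<C_\beta,\\ 1,&a^2>C_\beta,\\ 2,&a^2=C_\beta.\end{cases}$$
For $1<p<\infty$ write
$$s=\Big|\frac1p-\frac12\Big|,\qquad \alpha_0(s)=d\Big(\frac12-s\Big)\beta,\qquad \alpha_k(s)=\Big(n+\frac{1-2ns}{k+2}\Big)\beta\quad(k=1,2).$$

### Previous results

Lyall [L] proved $L^2$ boundedness for $\alpha\le n\beta$. The exact $L^2$ range is $\alpha\le(n+\frac1{k+2})\beta$. This is due to Laghi and Lyall [LL] for $k=0$ and to Choi [C1, C2] for $k=1,2$.

Interpolation gives $L^p$ boundedness for $\alpha<(n+\frac1{k+2})(1-2s)\beta$; see [C2]. For $k=1$, the general estimates for two-sided folds of Greenleaf and Seeger [GS] improve this to $\alpha<\min\{\alpha_0(s),(n+\frac13-2ns)\beta\}$, which reaches $\alpha_0(s)$ only for $s\ge\frac16$. I know of no earlier endpoint result for $1<p<\infty$, $p\neq2$.

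### New results

**Theorem 1.** If $T$ is bounded on $L^p$, then $\alpha\le\alpha_0(s)$. If also $k\ge1$ and $p\ne2$, then $\alpha<\alpha_k(s)$.

Moreover, suppose that $k\geq 1$ and that, for one $p\ne2$, $T$ is bounded on $L^p$ for all $\alpha<\alpha_k(s)$. Then every Besicovitch set in $\mathbb R^d$ has Minkowski dimension $d$.

For $1<r\le d$, let $\mathrm K(r)$ denote the Kakeya maximal estimate
$$\Big\|\sum 1_\tau\Big\|_{r'}\le C_\epsilon\,\delta^{1-d/r-\epsilon}\Big(\sum|\tau|\Big)^{1/r'}\qquad(\epsilon>0)$$
for tubes $\tau\subset\mathbb R^d$ of length $1$ and radius $\delta$ with $\delta$-separated directions. Wolff [W] proved $\mathrm K(r)$ for $r\le(d+2)/2$.

**Theorem 2.**

(a) If $k=0$, then $T$ is bounded on $L^p$ if and only if $\alpha\le\alpha_0(s)$.

(b) Let $k\ge1$. Suppose that $\mathrm K(r)$ holds, with $r\le3$ if $k=2$, and put
$$s_*=\frac{k}{2(d+r+k)}.$$
For $s>s_*$, $T$ is bounded on $L^p$ if and only if $\alpha\le\alpha_0(s)$. For $s\le s_*$, it is bounded if $\alpha<\alpha_0(s)-\frac{d+r+k}{k+2}(s_*-s)\beta$.

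By Wolff's theorem, (b) holds **unconditionally** with
$$s_*=\frac1{6n+7}\quad(k=1),\qquad s_*=\frac1{2n+6}\quad(k=2,\ n\ge2),\qquad s_*=\frac2{15}\quad(k=2,\ n=1).$$
By Theorem 1, these thresholds cannot be lowered below $\frac1{8n+6}$ for $k=1$, or below $\frac1{6n+4}$ for $k=2$.

For $k=1$ and $r=d$ we have $s_*=\frac1{8n+6}$, and the last condition in (b) is exactly $\alpha<\alpha_1(s)$. This gives:

**Corollary 3.** Let $a^2>C_\beta$ and assume the Kakeya maximal conjecture $\mathrm K(d)$. For $p\ne2$, $T$ is bounded on $L^p$ if and only if $\alpha\le\alpha_0(s)$ and $\alpha<\alpha_1(s)$.

The conjecture in $\mathbb R^3$ is the main theorem of the recent preprint [O]. Granting it, the complete answer on $\mathbb H^1_a$ for $a^2>C_\beta$ and $p>2$ is
$$\alpha<\Big(1+\frac2{3p}\Big)\beta\quad\Big(2<p\le\frac73\Big),\qquad\qquad \alpha\le\frac{3\beta}p\quad\Big(\frac73<p<\infty\Big).$$
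That preprint is used nowhere else. Without it, we prove that these conditions are necessary for all $p>2$ and sufficient for $p>26/11$. For $a^2=C_\beta$, the exact range for $0<s\le s_*$ remains open.

**Conventions.** Since $K(x^{-1})=K(x)$, duality lets us assume $p\ge2$. Then $\alpha_0(s)=d\beta/p$. We write $|x|$ for the Euclidean norm, $cx$ for scalar multiplication, and $c\circ x=(cx',c^2x_d)$. The notation $A\lessapprox B$ means $A\le C_\epsilon\delta^{-\epsilon}B$ for every $\epsilon>0$.

## 2. The phase

Let $\Phi=\rho^{-\beta}$ and $U[b]f=(e^{i\lambda\Phi}b)*f$, with $\lambda$ large. Then
$$U[b]f(ux)=\int e^{i\lambda\Phi(uz)}b(uz)f(z^{-1}x)\,dz.\tag{1}$$
For $z\neq0$ define the nonzero vector
$$\Xi(z)=\nabla_u\Phi(uz)|_{u=0}=-\beta\rho(z)^{-\beta-4}\big(|z'|^2z'-az_dJz',\ z_d/2\big).$$
On $\{z'\ne0\}$ put $h=z_d/|z'|^2$, and let $\xi$ consist of the first $2n$ components of $\Xi$:
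$$\xi=-\beta(1+h^2)^{-1-\beta/4}|z'|^{-\beta-2}(I-ahJ)z'.$$
Then $(\xi,h)$ are smooth coordinates on $\{z'\neq0\}$. With $m=\frac{\beta+2}{\beta+1}>1$,
$$\Xi=(\xi,\ g(h)|\xi|^m),\qquad g(h)=-\tfrac12\beta^{1-m}h\,(1+h^2)^{\frac{\beta+4}{4\beta+4}}(1+a^2h^2)^{-m/2}.\tag{2}$$
The derivative $g'$ is a nowhere vanishing multiple of
$$2(\beta+1)+(3\beta+6-2a^2)h^2+(\beta+2)a^2h^4,$$
the polynomial found in [LL]. As a quadratic in $h^2$, its discriminant is $4a^4-4(\beta+2)(2\beta+5)a^2+9(\beta+2)^2$, and it has positive roots exactly when $a^2\ge C_\beta$. Thus $g'$ has no zeros if $k=0$. If $k\ge1$ it has zeros, all nonzero and of order exactly $k$.

At $z'=0$, $D\Xi$ is block diagonal and invertible, because $a\ne0$. The mixed Hessian of $\Phi(xy^{-1})$ is invertible exactly when $D\Xi(xy^{-1})$ is. Suppose $D\Xi$ is invertible on the support of a fixed $b\in C_c^\infty(\mathbb R^d\setminus0)$. Hörmander's theorem [H] and translation invariance give $\|U[b]\|_{2\to2}\lesssim\lambda^{-d/2}$. Interpolating with $L^\infty$,
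$$\|U[b]\|_{p\to p}\lesssim\lambda^{-d/p}.\tag{3}$$

When $k\ge1$, fix a zero $h_0$ of $g'$ and a small cube $\Omega\subset\mathbb R^{2n}\setminus0$. We work in a small neighbourhood of $\{\xi\in\Omega,\ h=h_0\}$. Let $z_\xi$ be the point with coordinates $(\xi,h_0)$, and put
$$\gamma(\xi)=g(h_0)|\xi|^m,\qquad\Gamma(\xi)=(\xi,\gamma(\xi)),\qquad v(\xi)=(-\nabla\gamma(\xi),1).$$
Since $m>1$ and $g(h_0)\ne0$, **the Hessian of $\gamma$ is definite**. This curvature is the source of our gain over the general theory of folds.

The following function is odd in $u$, so
$$S(u,z):=\Phi\big((\tfrac u2)z\big)-\Phi\big((-\tfrac u2)z\big)=u\cdot\Xi(z)+\mathcal R(u,z),\qquad|\partial_z^\mu\mathcal R|\lesssim|u|^3.\tag{4}$$
Finally, $\tilde\Xi(z)=\nabla_u\Phi(zu)|_{u=0}$ is given by the same formulas with $-a$ in place of $a$. It defines a second coordinate system $(\tilde\xi,h)$.

## 3. Proof of Theorem 1

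Suppose $T$ is bounded on $L^p$. By dilation, the operator
$$Vf(u)=\int e^{i\lambda\Phi(uz)}\rho(uz)^{-d-1-\alpha}f(z)\,dz,$$
with $u$ near $0$ and $z$ near a fixed nonzero point, has $L^p$ norm $O(\lambda^{-\alpha/\beta})$. If $f=e^{-i\lambda\Phi}$ on a fixed small ball and vanishes elsewhere, then $|Vf(u)|\gtrsim1$ for $|u|\le c/\lambda$. Hence $\alpha\le d\beta/p$.

Now let $k\ge1$. We use Besicovitch sets, following the idea of Fefferman [F]. Put
$$\delta=\lambda^{-1/(k+2)},\qquad\ell=(\lambda\delta)^{-1/2}\in[\delta^2,\delta].$$
For $\theta\in\Omega\cap\ell\mathbb Z^{2n}$ define
$$Z_\theta=\{|\xi-\theta|\le\ell/3,\ |h-h_0|\le\delta\},\qquad f_\theta=e^{-i\lambda\Phi}1_{Z_\theta},$$
$$\tau_\theta=\big\{u:\ |u|\le c\delta,\ \ |u'+u_d\nabla\gamma(\xi((\tfrac u2)z_\theta))|\le c\delta\ell\big\}.$$
Then $|Z_\theta|\sim\delta\ell^{2n}$ and $|\tau_\theta|\sim\delta^d\ell^{2n}$.

Fix $u\in\tau_\theta$ and let $z$ vary in $Z_\theta$. Write $\xi_*=\xi((\frac u2)z)$. We have $\Phi(uz)-\Phi(z)=S(u,(\frac u2)z)$. By (2) and (4), this is the sum of three terms:

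- The remainder $\mathcal R$, which varies by $O(c\delta^4)$.
- A term of size $O(c\delta^{k+2})$, from replacing $g(h)$ by $g(h_0)$.
- The term $u\cdot\Gamma(\xi_*)$. Since $\xi_*$ varies by $O(\ell+\delta^2)=O(\ell)$, the definition of $\tau_\theta$ shows that this term varies by $O(c\delta\ell^2)$.

The total variation is $O(c/\lambda)$. For small $c$ we get $|Vf_\theta|\gtrsim\delta\ell^{2n}$ on $\tau_\theta$.

Let $E\subset\mathbb R^d$ be compact and contain a unit segment in every direction. Write $E_t$ for its $t$-neighbourhood. Let $C\delta\le\varepsilon\ll1$, with $C$ large. Choose a maximal $3\varepsilon$-separated set $\{\zeta_\nu\}\subset\frac12\Omega$. Let $e_\nu$ be the midpoint of a unit segment in $E$ parallel to $v(\zeta_\nu)$.

Keep those $\theta$ lying within $\varepsilon$ of some $\zeta_\nu$, and put $y_\theta=\delta e_\nu$. There are $\sim\ell^{-2n}$ of them. Set
$$f(z)=\sum_\theta\pm f_\theta(y_\theta z).$$
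The summands have disjoint supports, so $\|f\|_p\lesssim\delta^{1/p}$. The image under $V$ of the $\theta$-th summand has size $\gtrsim\delta\ell^{2n}$ on $\tau_\theta y_\theta$. This set lies in $Y=\delta E_{C\varepsilon}$, because $uy_\theta=u+y_\theta+O(\delta^2)$. Averaging over signs and applying Hölder's inequality gives
$$\delta^{1+d/2}\ell^{2n}\lesssim\big(\mathbb E\|Vf\|_{L^2(Y)}^2\big)^{1/2}\lesssim(\delta^d|E_{C\varepsilon}|)^s\,\lambda^{-\alpha/\beta}\delta^{1/2-s}.$$
Equivalently,
$$|E_{C\varepsilon}|^s\gtrsim\lambda^{(\alpha-\alpha_k(s))/\beta}.$$
Let $s>0$. Taking $|E|=0$ and $\varepsilon\to0$ shows that $\alpha<\alpha_k(s)$. If $T$ is bounded for all $\alpha<\alpha_k(s)$, the choice $\varepsilon=C\delta$ gives $|E_\delta|\gtrsim_\epsilon\delta^\epsilon$ for every such $E$. ∎

## 4. $L^2$ estimates near the degenerate set

In Sections 4–6, $k\ge1$. Dyadic $L^2$ estimates of the following kind are familiar from the theory of folds; see [GS]. We prove the version we need.

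**Lemma 4.** Let $A(u,z)$ be supported where $|u|\le t\ll1$ and $h$ lies in an interval of length $t'$. Suppose $|\partial_u^\mu A|\lesssim t^{-|\mu|}$. Then the operator with kernel $e^{i\lambda\Phi(uz)}A(u,z)$ has $L^2$ norm $O(\lambda^{-n}(tt')^{1/2})$.

*Proof.* Freeze $u_d$ and $h$, obtaining an operator $W:L^2(d\xi)\to L^2(du')$. The difference of the phases at $\xi$ and $\zeta$ has $u'$-gradient $\xi-\zeta+O(t|\xi-\zeta|)$. Its higher derivatives are $O(|\xi-\zeta|)$. Integration by parts bounds the kernel of $W^*W$ by $Ct^{2n}(1+\lambda t|\xi-\zeta|)^{-d}$. Hence $\|W\|\lesssim\lambda^{-n}$. Now use Cauchy–Schwarz in $h$ and integrate in $u_d$. ∎

Let $\delta_\lambda=\lambda^{-1/(k+2)}\le\delta\ll1$. Call $b$ a *$\delta$-amplitude* if:

- $|\partial^\mu b|\lesssim\delta^{-|\mu|}$ for all $\mu$;
- $b$ is supported in $\{\xi\in\frac12\Omega,\ |h-h_0|\le2\delta\}$;
- unless $\delta=\delta_\lambda$, it is also supported in $\{|h-h_0|\ge\delta/2\}$.

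**Lemma 5.** For a $\delta$-amplitude $b$, $\|U[b]\|_{2\to2}\lessapprox\lambda^{-d/2}\delta^{-k/2}$.

*Proof.* After a finite splitting, we may assume that $h$ varies by at most $c\delta$ on the support, where $c$ is a small constant. Put $\ell=(\lambda\delta^k)^{-1/2}\le\delta$. Split $b=\sum b_\nu$ smoothly using a grid of cubes of side $\ell$, and write $U_\nu=U[b_\nu]$.

Apply Lemma 4 to (1) for $|u|\lesssim\ell$, then square and integrate in $x$. Both $u$ and $z$ range over sets of measure $\sim\ell^d$, so
$$\|U_\nu\|\lesssim\lambda^{-n}\ell=\lambda^{-d/2}\delta^{-k/2}.\tag{5}$$

Suppose the supports of $b_\nu$ and $b_{\nu'}$ are at distance $D\ge\ell$. The convolution kernel of $U_\nu U_{\nu'}^*$ is
$$\int e^{i\lambda S(u,z)}b_\nu(z_+)\overline{b_{\nu'}(z_-)}\,dz,\qquad z_\pm=(\pm\tfrac u2)z.$$
The integrand is supported in a set of $(u,z)$ of measure $O(\ell^{2d})$, on which $|u|\sim D$. All $z$-derivatives of $S$ are $O(D)$. We claim that each integration by parts gains a factor $O(\ell/D)$. Let $C_1,C_2$ be large constants independent of $c$.

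*Case 1: $D\ge C_1c\delta$.* Since $(\tilde\xi,h)$ are coordinates, $|\tilde\xi(z_+)-\tilde\xi(z_-)|\gtrsim D$. The left-invariant gradient of $S$ in $z$ is $\tilde\Xi(z_+)-\tilde\Xi(z_-)$. Thus $|\nabla_zS|\gtrsim D$, and the gain is $(\lambda D\ell)^{-1}\le\ell/D$.

*Case 2: $D<C_1c\delta$ and $|u'|\ge C_2|u_d|$.* By (2) and (4), $|\nabla_\xi S|\gtrsim D$. The gain is the same.

*Case 3: $D<C_1c\delta$ and $|u'|<C_2|u_d|$.* For small $c$ we have $\ell<\delta$, so $\delta\ne\delta_\lambda$ and $|h(z)-h_0|\sim\delta$. Since $k\le2$, for small $c$,
$$|\partial_hS|=\big|u_dg'(h)|\xi|^m+O(D^3)\big|\sim D\delta^k,\qquad|\partial_h^jS|\lesssim D\delta^{k+1-j}\quad(j\ge1).$$
Integration by parts in $h$ gains $(\lambda D\delta^k\ell)^{-1}=\ell/D$.

Consequently $\|U_\nu U_{\nu'}^*\|\lesssim_N\lambda^{-d}\delta^{-kd}(\ell/D)^N$. A geometric mean with (5) gives, for all pairs,
$$\|U_\nu U_{\nu'}^*\|\lessapprox\lambda^{-d}\delta^{-k}(1+D/\ell)^{-2d-2}.$$
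The same argument in the opposite group $\mathbb H^n_{-a}$ bounds $U_\nu^*U_{\nu'}$. The Cotlar–Stein lemma finishes the proof. ∎

## 5. A wave packet inequality

Let $q=2+2/n$. We use the Bourgain–Demeter decoupling theorem [BD]. It says that if $\widehat{H_\nu}$ is supported in
$$\{(\xi,\xi_d):|\xi-\xi_\nu|\lesssim\Delta^{1/2},\ |\xi_d-\gamma(\xi)|\lesssim\Delta\},$$
where the points $\xi_\nu\in\Omega$ are $\Delta^{1/2}$-separated, then $\|\sum H_\nu\|_q\lesssim_\epsilon\Delta^{-\epsilon}(\sum\|H_\nu\|_q^2)^{1/2}$.

Put $R=\delta^{-2}$. Consider a real phase on $|X|\le R$ of the form
$$\varphi(X,\xi)=X\cdot\Gamma(\xi)+e(X,\xi),\qquad|\partial_X^\mu\partial_\xi^\nu e|\lesssim R^{1/2-|\mu|}.\tag{6}$$
For $\xi_\tau\in\Omega\cap\delta\mathbb Z^{2n}$ and $\omega_\tau\in R^{1/2}\mathbb Z^{2n}$, define
$$\pi_\tau(X)=R^{-1/2}(X'+X_d\nabla\gamma(\xi_\tau)-\omega_\tau),\qquad\tau=\{|X|\le R,\ |\pi_\tau(X)|\le d\}.$$
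The derivatives adapted to these tubes are $\mathcal D_\xi=(R^{1/2}\nabla_{X'},\ R\,v(\xi)\cdot\nabla_X)$.

**Proposition 6.** Assume $\mathrm K(r)$ and let $p=p_r:=2+\frac2{n+r-1}$. For every $\epsilon>0$ there is an $N$ with the following property. Suppose $G_\tau$ is smooth, supported in $\tau$, and $|\mathcal D_{\xi_\tau}^\mu G_\tau|\le A_\tau$ for $|\mu|\le N$. Then $F=\sum_\tau e^{i\varphi(\cdot,\xi_\tau)}G_\tau$ satisfies
$$\|F\|_p^p\lesssim_\epsilon R^\epsilon(\delta^{r-d}M)^{p/2-1}R^{n+1}\sum_\tau A_\tau^2,\qquad M=\max_\theta\sum_{\xi_\tau=\theta}A_\tau^2.$$

Step 1 below is a version, for the phases (6), of the refined decoupling inequality in [GIOW]. Combining that inequality with incidence bounds for tubes follows the strategy of Wang and Wu [WW].

*Proof.* There are $O(R^{2n})$ nonempty tubes. Those with $A_\tau\le R^{-10d}\max A_\tau$ contribute an acceptable error. The others fall into $O(\log R)$ dyadic classes according to the size of $A_\tau$. We may therefore assume that there are $W\geq1$ tubes, all with $A_\tau=1$, and at most $M$ in each direction.

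For $\sigma\subset\Omega$, let $F_\sigma$ be the part of $F$ with $\xi_\tau\in\sigma$. For a constant $B\ge d$ put
$$\mathcal N_\sigma^B(X)=\#\{\tau:\xi_\tau\in\sigma,\ |\pi_\tau(X)|\le B\}.$$
This is at least $1$ where $F_\sigma\ne0$. Integrands below are taken to be zero where $F_\sigma=0$.

**Step 1.** We show that for some $B=B(\epsilon)$,
$$\int|F|^q(\mathcal N_\Omega^B)^{1-q/2}\lesssim R^\epsilon WR^{n+1}.\tag{7}$$
Choose an integer $l$ with $2^{-l}\ll\epsilon$, then $0<\eta\ll\epsilon/l$, and then $N\gg1/\eta$. For $0\le i\le l$ let $w_i=R^{-1/2+2^{-i-1}}$. Take nested partitions of $\Omega$ into cubes of side $\sim w_i$, beginning with $\{\Omega\}$.

Fix a cube $\sigma$ of level $i<l$, with centre $\xi_\sigma$ and children $\sigma'$. Put $L=R^{1/2}/w_i=w_{i+1}^{-2}\in[R^{1/2},R]$. Tile $\mathbb R^d$ by translates $P$ of
$$\{|X_d|\le L,\ |X'+X_d\nabla\gamma(\xi_\sigma)|_\infty\le R^{1/2}\}.$$
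We claim that
$$\|F_\sigma\|_{L^q(P)}\lesssim R^{C\eta}\Big(\sum_{\sigma'}\|F_{\sigma'}\|_{L^q(2P)}^2\Big)^{1/2}+R^{-10d}.\tag{8}$$

Multiply $F_\sigma$ by $\chi_Pe^{-ie(X,\xi_\sigma)}$, where $\chi_P$ is a bump adapted to $2P$ and equal to $1$ on $P$. The term indexed by $\tau$ becomes $e^{iX\cdot\Gamma(\xi_\tau)}H_\tau$, where
$$|\partial_{X'}^\mu(v(\xi_\tau)\cdot\nabla)^jH_\tau|\lesssim R^{-|\mu|/2}L^{-j}\qquad(|\mu|+j\le N).$$
Indeed, by (6) the derivatives of order $j\ge1$ of $e(X,\xi_\tau)-e(X,\xi_\sigma)$ are $O(w_iR^{1/2-j})=O(L^{-j})$. Also $v(\xi_\tau)-v(\xi_\sigma)=O(w_i)$, which handles $\chi_P$.

Up to an $L^q$ error $O(R^{C-\eta N})$, we may thus truncate $\widehat{H_\tau}(\zeta)$ to
$$|\zeta'|\le R^{\eta-1/2},\qquad|v(\xi_\tau)\cdot\zeta|\le R^\eta/L.$$
The terms belonging to one child $\sigma'$ then have Fourier support in a cap as in the decoupling theorem, with $\Delta=R^{2\eta}/L$. The children split into $O(R^{2n\eta})$ families with $\Delta^{1/2}$-separated centres. Decoupling each family and undoing the truncation proves (8).

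If $\xi_\tau\in\sigma$, then $\pi_\tau$ varies on $2P$ by at most a constant $C_0$. Let $\nu_{\sigma'}$ be the value of $\mathcal N_{\sigma'}^{B+C_0}$ at the centre of $P$, and let $\nu=\sum\nu_{\sigma'}$. Then
$$\mathcal N_\sigma^{B+2C_0}\ge\nu\ \text{ on }P,\qquad\mathcal N_{\sigma'}^B\le\nu_{\sigma'}\ \text{ on }2P.$$
If $\nu_{\sigma'}=0$, then $F_{\sigma'}$ vanishes on $2P$. For the remaining children, Hölder's inequality gives
$$\nu^{1-q/2}\Big(\sum x_{\sigma'}^2\Big)^{q/2}\le\sum\nu_{\sigma'}^{1-q/2}x_{\sigma'}^q,\qquad x_{\sigma'}=\|F_{\sigma'}\|_{L^q(2P)}.$$
Define $I_i(B)=\sum_{\sigma}\int|F_\sigma|^q(\mathcal N_\sigma^B)^{1-q/2}$, the sum running over cubes of level $i$. Apply the last inequality to (8), and sum over $\sigma$ and over the $P$ meeting $\{|X|\le R\}$. This yields
$$I_i(B+2C_0)\lesssim R^{C\eta}I_{i+1}(B)+1.$$
A cube of level $l$ contains $O(R^{n2^{-l}})$ directions, and parallel tubes have bounded overlap. Hence $I_l(d)\lesssim R^{C2^{-l}}WR^{n+1}$. Iteration proves (7).

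**Step 2.** Let $Q$ be a cube of side $R^{1/2}$, with an adapted bump $\chi_Q$ supported in $2Q$. By (6), the derivatives of order $j\leq N$ of $e^{ie(X,\xi_\tau)}G_\tau$ are $O(R^{-j/2})$. Integrating by parts, the inner product in $L^2(\chi_Q)$ of the terms $\tau,\tau'$ of $F$ is
$$O\big(|Q|(1+|\xi_\tau-\xi_{\tau'}|/\delta)^{-d}\big).$$
Only $O(1)$ tubes in each direction meet $2Q$. Therefore $\int_Q|F|^2\lesssim|Q|\sup_{2Q}\mathcal N_\Omega^B$, and
$$\int|F|^2(\mathcal N_\Omega^B)^{r'-1}\lesssim\int_{|X|\le2R}(\mathcal N_\Omega^{B+C})^{r'}\lesssim R^\epsilon(\delta^{r-d}M)^{r'-1}WR^{n+1}.\tag{9}$$
For the last inequality, split the tubes into $M$ families with at most one tube per direction. Since $\nabla\gamma$ is bi-Lipschitz, $\mathrm K(r)$ applies to each family after rescaling by $R$. Combining the families costs $M^{r'-1}$.

**Step 3.** With $t=n/(n+r-1)$ we have
$$p=tq+2(1-t),\qquad t(q/2-1)=(1-t)(r'-1)=p/2-1.$$
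Apply Hölder's inequality to (7) and (9), with weights $t$ and $1-t$. The powers of $\mathcal N_\Omega^B$ cancel, and the proposition follows. ∎

## 6. The estimate at one scale

**Proposition 7.** Under the hypotheses of Theorem 2(b), for each fixed $b\in C_c^\infty(\mathbb R^d\setminus0)$ and $\epsilon>0$,
$$\|U[b]\|_{p\to p}\lesssim\begin{cases}\lambda^{-d/p},&s>s_*,\\[2pt] \lambda^{-d/p+\frac{d+r+k}{k+2}(s_*-s)+\epsilon},&s\le s_*.\end{cases}$$

*Proof.* First let $b$ be a $\delta$-amplitude, let $p=p_r$, and let $f$ be the indicator of a set of finite measure. Put $R=\delta^{-2}$ and $u=X/\lambda$. Since $\lambda\ge R^{3/2}$, we have $|u|\le\delta$ for $|X|\le R$. For the same reason, Taylor's theorem shows that
$$\varphi(X,\xi)=\lambda[\Phi(uz_\xi)-\Phi(z_\xi)]$$
satisfies (6).

Split $b=\sum_\theta b_\theta$, for $\theta\in\Omega\cap\delta\mathbb Z^{2n}$, into $\delta$-amplitudes supported within $O(\delta)$ of $z_\theta$. Fix a nonzero bump $\chi_0$ supported in the unit ball. For $x\in\mathbb H^n_a$ define
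$$F^x(X)=\chi_0(X/R)\,U[b]f(ux),\qquad G_\theta^x(X)=e^{-i\varphi(X,\theta)}\chi_0(X/R)\,U[b_\theta]f(ux).$$

We differentiate $G_\theta^x$ using (1). The phase $\psi=\lambda\Phi(uz)-\varphi(X,\theta)$ satisfies
$$\nabla_X\psi=\Xi(z)-\Xi(z_\theta)+H(u,z),$$
where $H$ is smooth and vanishes both for $u=0$ and for $z=z_\theta$. Because $g'(h_0)=0$, the function $v(\theta)\cdot(\Xi(z)-\Xi(z_\theta))$ vanishes to second order at $z_\theta$. On the support, $|u|+|z-z_\theta|\lesssim\delta$. So $\mathcal D_\theta\psi$ is bounded, together with all its derivatives in the variables $X/R$ and $(z-z_\theta)/\delta$. By induction on $|\mu|$,
$$\mathcal D_\theta^\mu G_\theta^x(X)=e^{-i\varphi(X,\theta)}\,U[b_{\theta,\mu}(X/R,\cdot)]f(ux).\tag{10}$$
Here $b_{\theta,\mu}(Y,z)$ is supported in $\{|Y|\le1\}\times\operatorname{supp}b_\theta$ and satisfies $|\partial_Y^\nu\partial_z^{\nu'}b_{\theta,\mu}|\lesssim\delta^{-|\nu'|}$.

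We draw two conclusions from (10). For fixed $Y$, every sum $\sum_\theta\pm b_{\theta,\mu}(Y,\cdot)$ is a $\delta$-amplitude. Lemma 5 and averaging over signs give
$$\int\sum_\theta\|\mathcal D_\theta^\mu G_\theta^x\|_{L^2(dX)}^2\,dx\lessapprox R^d\lambda^{-d}\delta^{-k}\|f\|_2^2.\tag{11}$$
Next, apply Lemma 4 with $t=R/\lambda$ and $t'\sim\delta$. The variable $z$ ranges over a set of measure $O(\delta^d)$, and $|f|\le1$. So for every $x$,
$$\|\mathcal D_\theta^\mu G_\theta^x\|_{L^2(dX)}^2\lesssim\lambda^d\cdot\lambda^{-2n}\frac R\lambda\,\delta\cdot\delta^d=R^{n+1}\delta^{2d}.\tag{12}$$

Use a smooth partition of unity at scale $R^{1/2}$ in $X'+X_d\nabla\gamma(\theta)$ to write $G_\theta^x=\sum_{\xi_\tau=\theta}G_\tau$. Put $A_\tau=\max_{|\mu|\le N}\|\mathcal D_\theta^\mu G_\tau\|_\infty$. Sobolev embedding in the coordinates adapted to the tubes gives
$$R^{n+1}\sum_{\xi_\tau=\theta}A_\tau^2\lesssim\sum_{|\mu|\le N+d}\|\mathcal D_\theta^\mu G_\theta^x\|_2^2.$$
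By (12), $M\lesssim\delta^{2d}$. Apply Proposition 6 to $F^x$, integrate in $x$, and use (11). Since $\int\|F^x\|_p^p\,dx=cR^d\|U[b]f\|_p^p$, we obtain
$$\|U[b]f\|_p^p\lessapprox\lambda^{-d}\delta^{-k+(d+r)(p/2-1)}\|f\|_p^p.$$
Thus
$$\|U[b]f\|_p\lessapprox\lambda^{-d/p}\delta^{(d+r+k)(s-s_*)}\|f\|_p\tag{13}$$
holds for indicator functions at $p=p_r$.

By Lemma 5, (13) holds for all $f$ at $p=2$. Trivially, $\|U[b]\|_{\infty\to\infty}\lesssim\delta$. Marcinkiewicz interpolation gives (13) for all $f$ when $2\le p<p_r$, and gives the bound interpolated with $L^\infty$ when $p>p_r$. Interpolating between nearby exponents on either side gives (13) at $p_r$ as well.

The value of $s$ at $p_r$ is $\frac1{2(n+r)}$. This is at least $s_*$; here we use $r\le3$ when $k=2$. Consequently, for every $s>s_*$ there is a $c(p)>0$ such that
$$\|U[b]\|_{p\to p}\lesssim\lambda^{-d/p}\delta^{c(p)}.$$

Finally, a fixed $b$ is the sum of a part covered by (3) and finitely many parts supported near sets $\frac12\Omega\times\{h_0\}$. Each of the latter is a sum of $\delta$-amplitudes with $\delta=2^j\delta_\lambda\ll1$, $j\geq0$. Summing over $j$ proves both bounds. ∎

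## 7. Summation over scales and proof of Theorem 2

Let $\lambda_j=2^{j\beta}$. Up to convolution with an integrable function,
$$T=\sum_{j\ge j_0}\lambda_j^{\alpha/\beta}T_j.$$
Here $T_j$ has kernel $2^{j(d+1)}(e^{i\lambda_j\Phi}b)(2^j\circ x)$, for a fixed $b\in C_c^\infty(\mathbb R^d\setminus0)$. Its $L^p$ norm equals that of $U[b]$ at $\lambda=\lambda_j$.

The sufficiency statements with strict inequality follow by summing (3) or Proposition 7. Necessity is Theorem 1. The endpoint for $k=0$, $p=2$ is the theorem of [LL]. All other endpoints follow from the next proposition, which is analogous to a Euclidean result of Rogers and Seeger [RS].

**Proposition 8.** Let $2\le p_1<p<\infty$ and suppose $\|T_j\|_{p_1\to p_1}\lesssim\lambda_j^{-d/p_1}$. Then the partial sums of $\sum\lambda_j^{d/p}T_j$ are uniformly bounded on $L^p$.

*Proof.* **Frequency localization.** Choose a real even Schwartz function $\kappa$ with $\int\kappa=0$ and with $\hat\kappa=1$ near $\Xi(\operatorname{supp}b)\cup\tilde\Xi(\operatorname{supp}b)$. Put $\kappa^\lambda=\lambda^d\kappa(\lambda\,\cdot)$. Let $P_j$ be the self-adjoint operator of convolution with $\kappa_j(x)=2^{j(d+1)}\kappa^{\lambda_j}(2^j\circ x)$. Then, for every $N$,
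$$\|P_jT_j-T_j\|_{p\to p}+\|T_jP_j-T_j\|_{p\to p}\lesssim\lambda_j^{-N}.\tag{14}$$

To see this, write $K^\lambda=e^{i\lambda\Phi}b$, so that $\kappa^\lambda*K^\lambda(z)=\int\kappa^\lambda(u)K^\lambda(uz)\,du$. A smooth cutoff to small $|u|$ changes this by $O(\lambda^{-N})$ in $L^1$, and confines $z$ to a compact set. By nonstationary phase, the truncated function $u\mapsto K^\lambda(uz)$ has Fourier transform $O((\lambda+|\zeta|)^{-N})$ on the support of $1-\hat\kappa(\zeta/\lambda)$. Fourier inversion gives the first bound in (14). The second is proved in the same way, using $\tilde\Xi$.

We also have $\int|\kappa^\lambda(zu^{-1})-\kappa^\lambda(z)|\,dz\lesssim\lambda|u|$. Together with $\int\kappa_j=0$ and dilation by $2^i$, this gives $\|\kappa_i*\kappa_j\|_1\lesssim\lambda_i/\lambda_j$ for $i\le j$. Hence $\sum\|P_jf\|_2^2\lesssim\|f\|_2^2$. Interpolating with $L^\infty$,
$$\sum_jc_j^p\lesssim\|f\|_p^p,\qquad c_j:=\|P_jf\|_p.\tag{15}$$

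Set $H_j=\lambda_j^{d/p}T_jP_jf$ and $F_j=P_jH_j$. Interpolating the hypothesis with $L^\infty$ gives $\|H_j\|_p\lesssim c_j$. By (14), it suffices to estimate finite sums $\sum F_j$.

**Interaction of two scales.** Let $i\le j$ and $B=\{u:|2^j\circ u|\le1/\lambda_i\}$. After dilation by $2^j$, the set $B$ has measure $\sim\lambda_i^{-d}$, and the values of $T_jf$ on $Bx$ depend on $f$ only on a set of measure $O(1)$. The $L^{p_1}$ hypothesis and Hölder's inequality therefore give
$$\big\|\,|B|^{-1}1_B*|T_jf|\,\big\|_\infty\lesssim(\lambda_i/\lambda_j)^{d/p_1}\|f\|_\infty.$$

Let $\omega_i(x)=2^{i(d+1)}\lambda_i^d(1+\lambda_i|2^i\circ x|)^{-d-1}$. Then $\|\omega_i\|_1\lesssim1$, and $\omega_i(x)\lesssim\omega_i(xu^{-1})$ for $u\in B$. Thus $|\kappa_i|\lesssim\omega_i*|B|^{-1}1_B$.

It follows that the sublinear operator $f\mapsto|\kappa_i|*|T_jf|$ has $L^\infty$ norm $O((\lambda_i/\lambda_j)^{d/p_1})$. Its $L^{p_1}$ norm is $O(\lambda_j^{-d/p_1})$. Interpolation and (14) yield
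$$\big\||\kappa_i|*|F_j|\big\|_p\lesssim2^{-\eta(j-i)}c_j,\qquad\eta=\beta d\Big(\frac1{p_1}-\frac1p\Big)>0.$$
By Jensen's inequality, $|F_i|^{p-1}\lesssim|\kappa_i|*|H_i|^{p-1}$. Since $\kappa_i$ is even,
$$\int|F_j||F_i|^{p-1}\lesssim\int(|\kappa_i|*|F_j|)\,|H_i|^{p-1}\lesssim2^{-\eta(j-i)}c_jc_i^{p-1}.$$

**Conclusion.** For $x_j\ge0$ we have $(\sum x_j)^p\le p\sum_jx_j(\sum_{i\le j}x_i)^{p-1}$. Apply this, then Minkowski's inequality in $L^{p-1}(|F_j|\,dx)$, and then the Hölder and Young inequalities for sequences:
$$\Big\|\sum_jF_j\Big\|_p^p\lesssim\sum_jc_j\Big(\sum_{i\le j}2^{-\eta(j-i)/(p-1)}c_i\Big)^{p-1}\lesssim\sum_jc_j^p.$$
By (15), this proves Proposition 8 and completes the proof of Theorem 2. ∎
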